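\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage{cite}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Nonperturbative Renormalization and Range of Validity of the Generalized Scalar Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This work examines the renormalization of the Generalized Scalar Electrodynamics ($GSQED_4$) without expanding in the charge. The theory is defined on an infinite Euclidean lattice with cutoff $\Lambda$, with all meson loops included and with arbitrary bare charge, in the regime $2m\le m_P\ll\Lambda$. Correlation inequalities are derived first, and they are used to bound the complete propagators from both sides. We prove that the squared meson mass exceeds its bare value by $\frac{3\alpha}{4\pi}m_P^2[\ln(\Lambda^2/m_P^2)+O(1)]$, even when the bare mass tends to zero, and that the meson field needs no divergent rescaling. Next, the complete photon self-energy is determined at all Euclidean momenta, up to a bounded remainder, which establishes the leading-logarithm formula for the effective coupling. Finally, we show that the $m_P$-dependent divergence limits the existence of the theory. The largest admissible cutoff is $m_P\exp(2\pi m^2/3\alpha m_P^2)$, up to a numerical factor, and it is reached before the Landau pole.
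\end{abstract}

\section{INTRODUCTION}

Adding higher derivatives to a Lagrangian is one of the oldest ways of softening the short-distance behavior of a field theory. It makes gravity renormalizable \cite{Stelle}, and in the Lee-Wick models it reduces the quadratic divergence of a scalar mass to a logarithm \cite{LW,GOW}. The price is an indefinite metric. In electrodynamics, however, the Euclidean action remains positive. The functional integral can then be studied directly, and one may ask how much of the improved perturbative behavior belongs to the complete Green's functions.

The simplest gauge theory of this kind is that of Bopp and Podolsky \cite{Pod}, which contains one new mass $m_P$. Its spinor version was quantized and renormalized at one loop in \cite{BPZ}, and it was shown to be super-normalizable in causal perturbation theory in \cite{BPS}. The scalar version, $GSQED_4$, was studied by Bufalo and Pimentel \cite{BP}. At order $\alpha$ they found finite vertex functions, together with a logarithmic divergence of the meson self-energy which is proportional to $m_P^2$ and is absorbed by the mass counter-term. They discussed the two-loop photon self-energy qualitatively, and they inferred the range $m^2\le k^2<m_P^2$ from a leading-logarithm effective coupling. The Duffin-Kemmer-Petiau formulation leads to the same conclusions \cite{DKP}.

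These statements concern the coefficients of a formal series. They do not control its remainder, and they do not decide whether the functional integral exists once the counter-terms are inserted. Some nonperturbative tools for such questions are available from the Abelian Higgs model. Diamagnetic and correlation inequalities were proved by Brydges, Fr\"ohlich and Seiler \cite{BFS}, the absence of screening was studied in \cite{BS}, and the rigorous results on the phase diagram are reviewed in \cite{BN}. More recently a loop expansion was used to bound the gauge field uniformly in the cutoff in two dimensions \cite{CC}. Diamagnetism shows that the photon cannot lower the meson mass. To renormalize the theory we must also know by how much it raises the mass, and we know of no previous result of this kind for $GSQED_4$ with meson loops.

In this paper we obtain such a result. Let $\alpha$, $m$ and $m_P$ be the renormalized parameters of the infinite lattice theory. Suppose that $m_P\geq2m$, which is the regime of the explicit counter-terms of \cite{BP}, and that $\Lambda/m_P$ exceeds a numerical constant. We prove that
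\begin{equation}
\hat m^2=m_0^2+\frac{3\alpha}{4\pi}m_P^2\Big[\ln\frac{\Lambda^2}{m_P^2}+O(1)\Big],\qquad
\frac1\alpha=\frac1{\alpha_0}+\frac1{12\pi}\ln\frac{\Lambda^2}{m^2}+O(1),
\label{main}
\end{equation}
where $\hat m=2\Lambda\sinh(m/2\Lambda)$ is the lattice form of the mass and the remainders are bounded by numerical constants. The logarithms are those of one-loop perturbation theory. The new statement is that they describe the complete theory wherever it exists in this regime, including the case in which the mass is entirely radiative. Since stability forbids $m_0^2<0$, the first relation also turns the usual naturalness estimate into a sharp bound on the cutoff.

The paper is organized as follows. In Sec.~\ref{s2} we define the theory and its renormalized parameters. In Sec.~\ref{s3} we derive the correlation inequalities, and in Sec.~\ref{s4} we use them to bound the meson operator by a local mass term. The complete Green's functions are estimated in Sec.~\ref{s5}. In Sec.~\ref{s6} we obtain \eqref{main}, the effective coupling and the range of validity. Sec.~\ref{s7} contains our final remarks, and two groups of estimates are proved in the appendices. The metric is Euclidean throughout. The letters $K$ and $c$ denote large and small positive numerical constants, which may change from line to line. Neither they nor the constants implied by $O(\cdot)$ depend on any parameter of the theory.

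\section{LATTICE ACTION AND FUNCTIONAL INTEGRAL}
\label{s2}

We take the Lagrangian of \cite{BP}, which has no meson self-interaction, and absorb the charge in the potential. The lattice spacing $1/\Lambda$ is set to one until Sec.~\ref{s6}. On a periodic lattice of $N^4$ sites the action is
\begin{align}
\mathcal A&=(\varphi,H_A\varphi)+m_0^2\|\varphi\|^2
+\sum_x\Big[\frac1{4g_0^2}F_{\mu\nu}^2+\frac1{2M^2}(\nabla^*_\mu F_{\mu\nu})^2\Big],\label{action}\\
(\varphi,H_A\varphi)&=\sum_{x,\mu}\big|\varphi(x+e_\mu)-e^{iA_\mu(x)}\varphi(x)\big|^2 .\notag
\end{align}
Here $A_\mu(x)\in\mathbb R$, $F_{\mu\nu}=\nabla_\mu A_\nu-\nabla_\nu A_\mu$, and $M=g_0\kappa$, where $\kappa$ is the bare Podolsky mass. We use the Landau gauge, so that $A$ ranges over the space $\mathcal H$ of divergence-free fields with zero mean. On $\mathcal H$ the photon action is $\frac12(A,C^{-1}A)$, with
\begin{equation}
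C(k)=\frac{M^2}{\hat k^2(\hat k^2+\kappa^2)},\qquad \hat k_\mu=2\sin\frac{k_\mu}2 .
\end{equation}
Operators on $\mathcal H$ are extended by zero on its orthogonal complement. If they are translation invariant, we regard them at each momentum as matrices on the three transverse polarizations.

For $m_0^2<0$ the functional integral diverges. Indeed, a constant $\varphi$ shows that $H_A+m_0^2$ has a negative eigenvalue for all $A$ near zero. For $m_0^2>0$ it converges. We therefore allow any $m_0,g_0,\kappa>0$, and our final estimates will be uniform as $m_0\to0$.

Let $\omega$ be the continuous-time walk that jumps to each neighbor at unit rate. We identify a path with its current, and write $A(f)=(A,f)$. The kernel of $e^{-tH_A}$ is the sum of $e^{iA(\omega)}$ over paths of duration $t$, weighted by their probability. In particular $|e^{-tH_A}\varphi|\le e^{t\Delta}|\varphi|$. Integration over the mesons gives the loop representation \cite{Sym,BFS}
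\begin{equation}
\frac{\det(H_0+m_0^2)}{\det(H_A+m_0^2)}=e^{-V(A)},\qquad V(A)=\int dw(\gamma)\,[1-\cos A(\gamma)].
\label{loops}
\end{equation}
The measure $w$ is the law of the walk restricted to closed paths with at least one jump, summed over the starting point and integrated with $e^{-m_0^2t}dt/t$. It is positive, finite and invariant under $\gamma\to-\gamma$.

We denote by $\la\cdot\ra$ the mean with weight $e^{-(A,C^{-1}A)/2-V(A)}$, by $\mathcal D$ the covariance of $A$, and we put $W(f)=\la e^{iA(f)}\ra$. The complete meson propagator is
\begin{equation}
\mathcal S(x)=\la S_A(x,0)\ra=\int_0^\infty dt\,e^{-m_0^2t}\,E\big[W(\omega);\,\omega_t=x\big],\qquad S_A=(H_A+m_0^2)^{-1},
\label{S}
\end{equation}
where $E$ refers to the walk started at the origin. By the infinite-volume theory we mean any weak limit point of $\la\cdot\ra$ as $N\to\infty$. Estimates on the torus are understood for large $N$ at fixed bare parameters.

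The renormalized parameters of the infinite-volume theory are defined by
\begin{equation}
m=\sup\Big\{\theta:\sum_xe^{\theta x_0}\mathcal S(x)<\infty\Big\},\qquad
g^2=\operatorname*{ess\,lim\,sup}_{k\to0}\tfrac13\hat k^2\operatorname{tr}\mathcal D(k),\qquad m_P=\frac Mg ,
\label{ren}
\end{equation}
with $\alpha=g^2/4\pi$ and $\alpha_0=g_0^2/4\pi$. These are on-shell conditions: $m$ locates the first singularity of the propagator at zero spatial momentum, and $g$ is the charge seen at long distances. The last relation says that the higher-derivative term receives no counter-term, as in \cite{BP}. For a mass or decay rate we write $\hat\theta=2\sinh(\theta/2)$.

It is convenient to introduce
\begin{equation}
\beta=\frac1{48\pi^2},\quad L=\ln\frac1{\kappa^2},\quad
\sigma^2=3\int\frac{d^4k}{(2\pi)^4}C(k),\quad m_*^2=m_0^2+\sigma^2 .
\end{equation}
Thus $\sigma^2$ is the seagull graph, and for $\kappa\le1$
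\begin{equation}
\sigma^2=9\beta M^2[L+O(1)].
\label{tad}
\end{equation}
From Sec.~\ref{s33} through Sec.~\ref{s5} we assume that
\begin{equation}
m_*\le2\kappa,\qquad L\geq L_0,
\label{A}
\end{equation}
where the numerical constant $L_0$ is chosen last. In Sec.~\ref{s6} we shall deduce \eqref{A} from the conditions on the renormalized parameters.

\section{CORRELATION INEQUALITIES}
\label{s3}

\subsection{Inequalities for the photon propagator}

The arguments of this subsection are known for the Maxwell action and for dipole gases \cite{BFS,BS,FS}. We need them with $C$ replaced by an arbitrary positive covariance $G$ on $\mathcal H$, which we indicate by an index.

By \eqref{loops}, $e^{-V(A)}$ is the mean of $e^{iA(J)}$, where $J$ is the total current of a Poisson collection $\mathcal X$ of loops with intensity $w$. Let $\mathbb E_G$ be this Poisson mean reweighted by $e^{-(J,GJ)/2}$ and normalized. Integrating over $A$ first, we find
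\begin{equation}
W_G(f)=e^{-(f,Gf)/2}\,\mathbb E_G\,e^{-(f,GJ)},\qquad
\mathcal D_G=G-G\,\Xi_G\,G,\qquad \Xi_G=\mathbb E_G\,J\otimes J .
\label{dual}
\end{equation}
Since $J$ and $-J$ have the same weight,
\begin{equation}
e^{-(f,Gf)/2}\le W_G(f)\le1,\qquad \mathcal D_G\le G .
\label{upper}
\end{equation}

Now put $\mathcal A_G=\frac12(A,G^{-1}A)+V$. Integration by parts gives $\la A(f)\,\partial_h\mathcal A_G\ra_G=(f,h)$ and $\la(\partial_h\mathcal A_G)^2\ra_G=\la\partial_h^2\mathcal A_G\ra_G$. The Schwarz inequality then yields
\begin{equation}
\mathcal D_G\geq(G^{-1}+P_G)^{-1},\qquad
P_G=\int dw\,W_G(\gamma)\,\gamma\otimes\gamma\ \le\ \Pi^0\equiv\int dw\,\gamma\otimes\gamma .
\label{lower}
\end{equation}

Next we use Ginibre's duplication \cite{Gin}. Write two independent copies of the field as $A_1\pm A_2$. Their joint weight is proportional to
\[
\exp\Big[-(A_1,G^{-1}A_1)-(A_2,G^{-1}A_2)+2\int dw\,\cos A_1(\gamma)\cos A_2(\gamma)\Big].
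\]
The derivative of $W_G(f)$ along $G^{-1}\to G^{-1}+s\,h\otimes h$ is the mean of $2\prod_{i=1,2}A_i(h)\sin A_i(f)$. On expanding the exponential of the last term, this becomes a sum of squares. Hence
\begin{equation}
G'\le G\quad\Longrightarrow\quad W_{G'}(f)\geq W_G(f).
\label{mono}
\end{equation}

\subsection{Inequalities for quadratic functionals}

Let $Q\geq0$ satisfy $\|C^{1/2}QC^{1/2}\|\le\frac14$. The derivative of $\ln\la e^{s(A,QA)}\ra$ is $\Tr Q\mathcal D_G$, with $G^{-1}=C^{-1}-2sQ$. We integrate \eqref{upper} over $0<s<1$ and \eqref{lower} over $-1<s<0$, and obtain
\[
\la e^{(A,QA)}\ra\le\det(1-2QC)^{-1/2},\qquad \la e^{-(A,QA)}\ra\le\det(1+2QC_-)^{-1/2},
\]
where $C_-=(C^{-1}+\Pi^0)^{-1}$. Since $0\le C-C_-\le C\Pi^0C$, expansion of the logarithms gives
\begin{equation}
\ln\big\la e^{\pm[(A,QA)-\Tr QC]}\big\ra\le2\Tr(QC)^2+\Tr QC\Pi^0C .
\label{quad}
\end{equation}
The lower sign is the important one, because it prevents the meson loops from suppressing the field fluctuations that generate the mass.

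The first determinant bound, with $Q$ supported on one bond, gives $\la e^{cA_\mu(x)^2/\sigma^2}\ra\le2$. Therefore infinite-volume limits exist, and all moments converge along with the measures. Since $m_0>0$, dominated convergence applies to \eqref{S} and, uniformly in $k$, to $P(k)=P_C(k)$. The bound $\mathcal D\le C$ shows that the limiting covariance has a density $\mathcal D(k)$. Thus \eqref{upper}, \eqref{lower} and \eqref{mono} hold in the limit, two theories being always compared along a common sequence of volumes. Statements about $\mathcal D(k)$ are meant for almost every $k$. By \eqref{S}, we have $\mathcal S\geq0$ and $\hat m\geq m_0$, and lowering $C$ cannot raise $m$.

\subsection{Contribution of a single loop}
\label{s33}

Let $p_t$ be the return probability of the walk on $\mathbb Z^4$, and let $E_t$ be the mean over walks conditioned to close at time $t$. Let $f=\epsilon_\mu e^{ik\cdot y}$ be a transverse plane wave, where $y$ is the midpoint of a bond, $|\epsilon|=1$ and $\epsilon\cdot\hat k=0$. In Appendix~\ref{apA} we show that
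\begin{align}
\big(E_t|f(\gamma)|^4\big)^{1/2}&\le Kt\min\{1,(1+t)\hat k^2\},\label{w1}\\
p_t\,E_t|f(\gamma)|^2&=\hat k^2\big[\beta+O(t^{-1}+|k|\sqrt t)\big],\qquad 1\le t\le\hat k^{-2}.\label{w2}
\end{align}
From \eqref{w1}, the bound $p_t\le K(1+t)^{-2}$ and Minkowski's inequality in $k$, we get
\begin{equation}
p_t\big(E_t|f(\gamma)|^4\big)^{1/2}\le K\hat k^2\min\Big\{t,1,\frac1{t\hat k^2}\Big\},\qquad
\big(E_t(\gamma,C\gamma)^2\big)^{1/2}\le K\sigma^2t .
\label{w3}
\end{equation}

The contractible loops of the torus are projections of loops of $\mathbb Z^4$. The others have at least $N$ jumps, and their contribution to $\Pi^0$ is exponentially small in $N$. Let $w_*$ be the restriction of $w$ to contractible loops with $t\le m_*^{-2}$, and let $\Pi^*=\int dw_*\,\gamma\otimes\gamma$. We use \eqref{w2} for $1\le t\le(\hat k^2+m_*^2)^{-1}$ and \eqref{w3} elsewhere. The result is
\begin{equation}
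\Pi^0(k)\le K\hat k^2\ln(2+\hat k^{-2}),\qquad
\Pi^*(k)=\hat k^2[\lambda(k)+O(1)],\qquad \lambda(k)\equiv\beta\ln\frac1{\hat k^2+m_*^2}.
\label{w4}
\end{equation}

\section{THE LOCAL MASS TERM}
\label{s4}

In this section we show that $H_A$ is bounded below by a potential which is close to $\sigma^2$ outside rare regions. We cut the lattice into blocks with free boundaries, as is done for Lifshitz tails in random magnetic fields \cite{Nak}. Here, however, the lowest eigenvalue of a block must be found with an error that contains no logarithm of the cutoff.

\subsection{Block variables}

Choose $\ell=2^{n_0}$ with $\frac1{32}<\ell\kappa\le\frac1{16}$. Then $\sigma\ell\le m_*\ell\le\frac18$, and $n_0$ is comparable to $L$. The blocks are $B_z=\ell z+\{0,\dots,\ell-1\}^4$. Within a block, a bar denotes the average over sites, norms and scalar products include the normalization $\ell^{-4}$ of the sum, and only bonds with both ends in the block are kept. On these bonds we define
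\begin{equation}
a_\mu(x)=A_\mu(x)-\bar A_\mu,\qquad v(x)=\sum_\mu a_\mu(x)^2,\qquad
R=\sup_\psi\frac{|(a,\nabla\psi)|^2}{\|\nabla\psi\|^2}.
\end{equation}
The quantity $R$ is the squared norm of the projection of $a$ on gradients. It is a quadratic form in $A$, and $R\le\bar v$.

Repeated bisection divides the block into $16^j$ cubes $b$ of side $2^{-j}\ell$, for $0\le j\le n_0$. We write $j_b$ for the generation of $b$ and $v_b$ for the average of $v$ on it, and set
\begin{equation}
\zeta_z=\max\Big\{1,\ \frac R{M^2},\ \max_{b\subset B_z}\frac{|v_b-\sigma^2|}{M^2(1+j_b)^3}\Big\}.
\end{equation}
In Appendix~\ref{apB} we deduce from \eqref{quad} that, for every finite set $X$ of blocks,
\begin{equation}
\Big\la\exp\Big(c\sum_{z\in X}\zeta_z\Big)\Big\ra\le2^{|X|}.
\label{zeta}
\end{equation}

\subsection{Lowest eigenvalue in a block}

Fix a block and put $\chi=M^2\zeta_z$. We shall prove that its contribution $q(\varphi)$ to $(\varphi,H_A\varphi)$ is at least $(\sigma^2-K\chi)\|\varphi\|^2$. Since $q\geq0$, we may suppose that $\chi/\sigma^2$ is below any fixed small constant. The constant field $\bar A$ is a pure gauge in the block, so we may also replace $A$ by $a$.

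For a function $u$ on the block, let $u_j$ be obtained by averaging over the cubes of generation $j$. The Poincar\'e inequality gives $\|u_j-u_{j-1}\|_1\le K2^{-j}\ell\|\nabla u\|_1$. Hence
\begin{equation}
|\overline{vu}-\bar v\,\bar u|=\Big|\sum_{j\geq1}\overline{(v_j-\sigma^2)(u_j-u_{j-1})}\Big|\le K\chi\ell\,\|\nabla u\|_1 .
\label{haar}
\end{equation}
Write $\varphi=\bar\varphi+\psi$, so that $\|\psi\|\le\ell\|\nabla\psi\|$. We apply \eqref{haar} to $|\varphi|^2$ and to $|\psi|^2$, and we use the definition of $R$. This gives
\begin{align*}
\|a\varphi\|^2&\geq(\sigma^2-\chi)\|\varphi\|^2-K\chi\ell\,\|\varphi\|\|\nabla\psi\|,\\
\|a\psi\|^2&\le(\sigma^2+K\chi)\ell^2\|\nabla\psi\|^2\le\tfrac1{16}\|\nabla\psi\|^2,\\
|(\nabla\psi,a\bar\varphi)|&\le\chi^{1/2}\|\varphi\|\|\nabla\psi\| .
\end{align*}
As $\chi\ell\le\chi^{1/2}$, expansion of the square leads to
\[
\|\nabla\varphi-ia\varphi\|^2\geq\tfrac12\|\nabla\psi\|^2+(\sigma^2-\chi)\|\varphi\|^2-K\chi^{1/2}\|\varphi\|\|\nabla\psi\|\geq(\sigma^2-K\chi)\|\varphi\|^2 .
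\]

It remains to restore the exponential. From $|e^{ia}-1-ia|\le a^2/2$ we have
\[
q(\varphi)^{1/2}\geq\|\nabla\varphi-ia\varphi\|-\tfrac12(\max v)\|\varphi\| .
\]
This lowers the eigenvalue bound by at most $\sigma\max v$. The cubes of the last generation are single sites, so $\max v\le Kn_0^3\chi$. Since $\sigma\le2^{-n_0}$, the loss is at most $K\chi$.

We now sum over the blocks and discard the bonds between them. For a numerical constant $K_1$, and for every configuration $A$, we obtain
\begin{equation}
H_A\geq U,\qquad U(x)=\sigma^2(1-\eta\zeta_z)_+\quad(x\in B_z),\qquad \eta=\frac{K_1M^2}{\sigma^2}.
\label{U}
\end{equation}
By \eqref{tad}, $\eta$ is comparable to $1/L$. It is the small parameter of the following analysis.

\section{COMPLETE GREEN'S FUNCTIONS}
\label{s5}

\subsection{Meson mass}

\subsubsection{Upper bound}

Let $0<\theta\le3\kappa$, and let $E^\theta$ refer to the walk that jumps by the unit vector $e$ at the rate $r_e=\exp(\theta\,e\cdot e_0)$. From \eqref{S}, \eqref{upper} and Jensen's inequality,
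\begin{equation}
\sum_xe^{\theta x_0}\mathcal S(x)=\int_0^\infty dt\,e^{(\hat\theta^2-m_0^2)t}E^\theta W(\omega)
\geq\int_0^\infty dt\,\exp\Big[(\hat\theta^2-m_0^2)t-\tfrac12E^\theta(\omega,C\omega)\Big].
\label{jensen}
\end{equation}
Put $\Omega=\sum_er_e(1-e^{ik\cdot e})$ and $\mathsf v=\sum_er_e\,e\,\exp(ik\cdot e/2)$, and let $T$ be the transverse projector. Separating equal and distinct jumps, we find
\[
\tfrac12E^\theta(\omega,C\omega)=t\sigma^2\Big(1+\frac{\hat\theta^2}8\Big)
+\operatorname{Re}\int\frac{d^4k}{(2\pi)^4}C(k)\,\mathsf v_\mu T_{\mu\nu}\mathsf v_\nu\int_0^tds\,\frac{1-e^{-s\Omega}}{\Omega}.
\]
We have $\mathsf v=i\hat k+O(\theta)$, so $|\mathsf v_\mu T_{\mu\nu}\mathsf v_\nu|\le K\theta^2$. Also $\operatorname{Re}\Omega\geq\hat k^2$ and $|\operatorname{Im}\Omega|\geq\theta|\sin k_0|$, so $|\Omega|^2\geq\hat k^2\theta|\sin k_0|$. The last term is therefore bounded by
\[
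KtM^2\theta^{3/2}\int\frac{d^4k}{|k|^3(k^2+\kappa^2)|\sin k_0|^{1/2}}\le KtM^2\Big(\frac\theta\kappa\Big)^{3/2}.
\]
Moreover $\sigma^2\hat\theta^2\le KM^2L\kappa^2\le KM^2$. Thus \eqref{jensen} diverges at $\hat\theta^2=m_*^2+KM^2$, which lies in the allowed range by \eqref{A}. We conclude that
\begin{equation}
\hat m^2\le m_*^2+KM^2 .
\label{mup}
\end{equation}

\subsubsection{Lower bound}

The potential $U$ may vanish in rare regions, so \eqref{U} gives no uniform spectral gap. We use instead Agmon's method \cite{Agm}, with a weight adapted to the configuration.

Let $\zeta_z^{(i)}$ be the maximum of $\zeta_{z'}$ over $|z'-z|_\infty\le i$. By H\"older's inequality, $\zeta^{(2)}$ obeys \eqref{zeta} with a smaller $c$. Call a set of blocks connected if it is linked by steps with $|z'-z|_\infty=1$. There are at most $K^n$ connected sets of $n$ blocks containing the origin. Summing \eqref{zeta} over them, as in the theory of greedy lattice animals \cite{CGGK}, we find for a large constant $K_2$
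\begin{equation}
\la e^{cY}\ra\le K,\qquad Y=\sup_{X\ni0\ \text{connected}}\Big(\sum_{z\in X}\zeta_z^{(2)}-K_2|X|\Big)_+ .
\label{Y}
\end{equation}

Define $\rho=(1-\eta\zeta^{(1)}_z)_+$ on the cube $\ell z+[0,\ell)^4\subset\mathbb R^4$. Let $d(y)$ be the infimum of $\mathcal I=\int\rho\,ds$ over polygonal paths from $0$ to $y$. Consider one such path, and let $X$ be the set of cubes that it visits. The path crosses every sphere of radius less than $|y|$, and a cube meets these spheres in an interval of radii of length at most $2\ell$. Hence
\begin{equation}
\mathcal I\geq|y|-2\eta\ell\,(K_2|X|+Y).
\label{I1}
\end{equation}
If $|X|>81$, the path has length at least $\ell$ inside the union of the $81$ cubes centered at any $z\in X$, and there $\rho\geq1-\eta\zeta_z^{(2)}$. Each point lies in at most $81$ such unions, so $81\,\mathcal I\geq\ell[(1-\eta K_2)|X|-\eta Y]$. In every case $|X|\le162\,\mathcal I/\ell+2\eta Y+81$. Inserting this in \eqref{I1} gives
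\begin{equation}
d(y)\geq(1-K\eta)|y|-K\eta\ell(1+Y).
\label{dist}
\end{equation}

The function $d$ is Lipschitz, with $|\partial d|\le\rho$ almost everywhere. Let $\tilde d(x)$ be its average over $x+[0,\ell]^4$. For a lattice site $x$ we have $\rho\le U(x)/\sigma^2\le1$ almost everywhere on $x+[-1,\ell+1]^4$. Therefore $|\partial\tilde d(x)|\le U(x)/\sigma^2$, and the lattice differences of $\tilde d$ at $x$ agree with its derivatives up to $KU(x)/\ell\sigma^2$. For a suitable $K$, the function $\Phi=\tilde d/(1+K/\ell)$ thus satisfies
\begin{equation}
|\Phi(y)-\Phi(x)|\le1\quad(y\sim x),\qquad \frac12\sum_{y\sim x}[\Phi(y)-\Phi(x)]^2\le\frac{U(x)}{\sigma^2},
\label{eik}
\end{equation}
where $y\sim x$ denotes nearest neighbors. Since $1/\ell\le K\eta$, Eq.~\eqref{dist} implies $\Phi(x)-\Phi(0)\geq(1-K\eta)|x|-K\ell(1+\eta Y)$.

Now set
\[
\delta=\min(m_0^2,M^2),\qquad \hat\theta_*^2=m_*^2-\delta,\qquad s=\frac{\sigma^2}{\hat\theta_*^2},\qquad F=\theta_*[(1-s)x_0+s\Phi].
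\]
We use the convexity of $\cosh$, and $\cosh(\theta u)-1\le u^2\hat\theta^2/2$ for $|u|\le1$. With \eqref{eik} they give
\begin{equation}
\sum_{y\sim x}\big[\cosh(F(y)-F(x))-1\big]\le m_0^2-\delta+U(x).
\label{cosh}
\end{equation}
The Hermitian part of $e^FH_Ae^{-F}$ is obtained from $H_A$ by multiplying each hopping term by $\cosh(F(y)-F(x))$. It is therefore at least $H_A$ minus the left side of \eqref{cosh}. By \eqref{U}, the Hermitian part of $e^F(H_A+m_0^2)e^{-F}$ is at least $\delta$. To deal only with bounded operators one first truncates $F$ above and below, which preserves \eqref{cosh}. It follows that $|S_A(x,0)|\le\delta^{-1}e^{F(0)-F(x)}$.

Since $\theta_*\ell\le1$ and $\eta$ is small, we can average this bound with \eqref{Y}:
\[
\mathcal S(x)\le K\delta^{-1}\exp\big\{-\theta_*[(1-s)x_0+s(1-K\eta)|x|]\big\}.
\]
Hence $m\geq\theta_*(1-Ks\eta)$. But $s\eta=K_1M^2/\hat\theta_*^2$, so $\hat m^2\geq m_*^2-KM^2$. Together with \eqref{mup}, this proves
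\begin{equation}
\hat m^2=m_0^2+\sigma^2+O(M^2)=m_*^2\,[1+O(1/L)].
\label{mass}
\end{equation}

\subsection{Meson propagator}

We first show that long paths are damped, however small $m_0$ may be. Call a block bad if $U<\sigma^2/2$ on it. Let $\mathcal B_n$ be the set of sites $x$ such that $x+i\ell e_0$ lies in a bad block for all $0\le i<n$. By \eqref{zeta}, a given site belongs to $\mathcal B_n$ with probability at most $2^{-n}$. For $x\notin\mathcal B_n$ we compare $|\varphi(x)|$ with its value in the first good block, and obtain
\[
|\varphi(x)|^2\le\frac4{\sigma^2}\sum_{0\le i<n}(U|\varphi|^2)(x+i\ell e_0)+2n\ell\sum_{0\le i<n\ell}\big(\nabla_0|\varphi|\big)^2(x+ie_0).
\]
Both $(\varphi,U\varphi)$ and $\|\nabla|\varphi|\|^2$ are at most $(\varphi,H_A\varphi)$. Therefore
\begin{equation}
\sum_{x\notin\mathcal B_n}|\varphi(x)|^2\le Kn^2\sigma^{-2}(\varphi,H_A\varphi).
\label{chain}
\end{equation}

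Let $r(x)$ be a function of $A$ with $\la|r(x)|^4\ra^{1/4}\le r_0(x)$, where $r_0$ is square summable. Put $\varphi_t=e^{-tH_A}r$, $y(t)=\la\|\varphi_t\|^2\ra$ and $y_0(t)=\|e^{t\Delta}r_0\|^2$. Then $\la|\varphi_t(x)|^4\ra^{1/4}\le e^{t\Delta}r_0(x)$. Hence $y\le y_0$, and the sites of $\mathcal B_n$ contribute at most $2^{-n/2}y_0$ to $y$. Equation \eqref{chain} gives $y'\le-c\sigma^2n^{-2}(y-2^{-n/2}y_0)$. We integrate from $t/2$ to $t$, use that $y_0$ decreases, and take $n=\lceil(\sigma^2t)^{1/3}\rceil$. The result is
\begin{equation}
\la\|e^{-tH_A}r\|^2\ra\le Ke^{-c(\sigma^2t)^{1/3}}\|e^{t\Delta/2}r_0\|^2 .
\label{damp}
\end{equation}
For $r=\delta_0$ the left side is $p_{2t}E_{2t}W(\gamma)$, and the last factor is $p_t\le Kp_{2t}$. Alternatively, we may integrate \eqref{damp} over $t$. These two uses give
\begin{equation}
E_tW(\gamma)\le Ke^{-c(\sigma^2t)^{1/3}},\qquad \la(r,S_Ar)\ra\le K\sigma^{-2}\|r_0\|^2 .
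\label{long}
\end{equation}

We can now compare $\mathcal S$ with $S_*=(-\Delta+m_*^2)^{-1}$. From $1-\sigma^2/8\le\la e^{iA_\mu(x)}\ra\le1$ we get $\la H_A\ra+m_0^2\le S_*^{-1}$. The operator convexity of the inverse then gives $\la S_A\ra\geq S_*$.

For the opposite bound take a square summable $h$, and put $u=S_*h$ and $r=(H_A+\Delta-\sigma^2)u$. Then $h=(H_A+m_0^2)u-r$, and so
\[
\la(h,S_Ah)\ra\le2(h,S_*h)+2\la(r,S_Ar)\ra .
\]
Let $A_{xy}$ be the field on the bond from $y$ to $x$. The gauge condition reads $\sum_{y\sim x}A_{xy}=0$, and it allows us to write
\[
r(x)=-\sum_{y\sim x}\Big\{(e^{iA_{xy}}-1)[u(y)-u(x)]+(e^{iA_{xy}}-1-iA_{xy})u(x)\Big\}-\sigma^2u(x).
\]
Since $\la A_{xy}^8\ra\le K\sigma^8$, we may choose $r_0$ with $\|r_0\|^2\le K\sigma^2(\|\nabla u\|^2+\sigma^2\|u\|^2)\le K\sigma^2(h,S_*h)$. By \eqref{long}, we arrive at
\begin{equation}
\frac1{\hat p^2+m_*^2}\le\mathcal S(p)\le\frac K{\hat p^2+m_*^2}\qquad\text{for all }p .
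\label{prop}
\end{equation}

\subsection{Photon self-energy}

The complete self-energy is defined by $\mathcal D^{-1}=C^{-1}+\Pi$. From \eqref{upper} and \eqref{lower} we know that $0\le\Pi\le P$.

\subsubsection{Upper bound}

The loops with $t\le m_*^{-2}$ contribute at most $\Pi^*$ to $P$. For the others we use the Schwarz inequality with $W^2\le W$, and then \eqref{w3} and \eqref{long}. One of $m_0^2$ and $\sigma^2$ is at least $m_*^2/2$, so
\begin{equation}
P(k)\le\Pi^*(k)+K\hat k^2\int_{m_*^{-2}}^\infty\frac{dt}t\,e^{-m_0^2t-c(\sigma^2t)^{1/3}}\le\hat k^2[\lambda(k)+K].
\label{Pup}
\end{equation}

\subsubsection{Lower bound}

By \eqref{dual}, we need a lower bound on the current fluctuation $\Xi$. We work on the torus. Fix $k\neq0$ and a real $h\in\mathcal H$ with momenta $\pm k$, normalized by $\hat k^2\|h\|^2=1$. We may suppose that $\lambda=\lambda(k)$ exceeds any fixed constant, since otherwise $\Pi\geq0$ suffices. Put $\varepsilon=\hat k^2C(k)\le g_0^2$. By \eqref{tad} and \eqref{A},
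\begin{equation}
g_0^2\lambda\le\frac{Km_*^2}{\kappa^2L}\Big(L+\ln\frac{\kappa^2}{m_*^2}\Big)\le K .
\label{gl}
\end{equation}

Adding a loop $\gamma$ to $\mathcal X$ multiplies its weight by $b_\gamma=e^{-(\gamma,CJ)-(\gamma,C\gamma)/2}$. Equation \eqref{dual} gives $\mathbb E\,b_\gamma=W(\gamma)$ and $\mathbb E\,b_\gamma b_{\gamma'}=e^{(\gamma,C\gamma')}W(\gamma+\gamma')$. Let $u(\gamma)=h(\gamma)e^{-(\gamma,C\gamma)/2}$ on the loops retained in $w_*$, and $u=0$ on the others. We test the current against
\[
I=\sum_{\gamma\in\mathcal X}u(\gamma)-\int dw\,u(\gamma)\,b_\gamma ,
\]
which is called an innovation in the theory of point processes \cite{BMP}. It is square integrable, because $|u(\gamma)|b_\gamma\le|h(\gamma)|e^{(J,CJ)/4}$. Singling out one loop in the Poisson series gives the identity
\[
\mathbb E[I\mathcal F]=\int dw\,u(\gamma)\,\mathbb E\big\{b_\gamma[\mathcal F(\mathcal X+\gamma)-\mathcal F(\mathcal X)]\big\}.
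\]
We apply it to $\mathcal F=J(h)$ and to $\mathcal F=I$:
\begin{align}
\mathbb E[I\,J(h)]&=\int dw_*\,h(\gamma)^2e^{-(\gamma,C\gamma)/2}W(\gamma),\label{IJ}\\
\mathbb E\,I^2&=\int dw\,u^2W+\iint dw\,dw'\,u(\gamma)u(\gamma')\,W(\gamma+\gamma')\big[e^{(\gamma,C\gamma')}-1\big].\label{II}
\end{align}

Divide the loops into shells $\tau/2<t\le\tau$, with $\tau=2^{-i}m_*^{-2}$ and $i\geq0$. For each shell, \eqref{w3} gives
\begin{equation}
\int_\tau dw_*\,\gamma\otimes\gamma\le K(-\Delta)\le Kg_0^2C^{-1},\qquad
\int_\tau dw_*\,h(\gamma)^2(\gamma,C\gamma)\le K\sigma^2\tau\le K2^{-i}.
\label{shell}
\end{equation}
By \eqref{upper} we have $e^{-(\gamma,C\gamma)/2}W(\gamma)\geq1-(\gamma,C\gamma)$. Thus \eqref{IJ} is at least $\lambda-K$. The first term of \eqref{II} is at most $\lambda+K$.

In the double integral only the part of the kernel that is odd in $\gamma'$ survives, since $u$ is odd. This part is
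\[
\la\cos A(\gamma)\cos A(\gamma')\ra\sinh(\gamma,C\gamma')-\la\sin A(\gamma)\sin A(\gamma')\ra\,[\cosh(\gamma,C\gamma')-1].
\]
The subtracted kernel is a pointwise product of positive semidefinite kernels. It is therefore positive semidefinite, and we may drop it. Let $A'$ be an independent Gaussian field of covariance $C$, and let $\la\cdot\ra'$ be the joint mean over $A$ and $A'$. Then
\[
\la\sin A'(\gamma)\sin A'(\gamma')\ra'=e^{-(\gamma,C\gamma)/2-(\gamma',C\gamma')/2}\sinh(\gamma,C\gamma').
\]
Consequently the double integral is at most
\begin{equation}
\Big\la\Big[\int dw_*\,h(\gamma)\cos A(\gamma)\sin A'(\gamma)\Big]^2\Big\ra'\le\big\la\|C^{1/2}(\Pi^*-\mathcal E)h\|^2\big\ra',
\label{poinc}
\end{equation}
where
\[
\mathcal E=\int dw_*\,[1-\cos A(\gamma)\cos A'(\gamma)]\,\gamma\otimes\gamma .
\]
The last step is the Gaussian Poincar\'e inequality, which bounds the variance of a function $\mathcal F(A')$ by the mean of $\|C^{1/2}\partial\mathcal F\|^2$. Our function is odd in $A'$, so its mean vanishes.

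Let $\mathcal E_\tau$ be the contribution of one shell. The first bound of \eqref{shell} gives $0\le\mathcal E_\tau\le Kg_0^2C^{-1}$, and hence $\mathcal E_\tau C\mathcal E_\tau\le Kg_0^2\mathcal E_\tau$ for every configuration. The second gives $\la(h,\mathcal E_\tau h)\ra'\le K2^{-i}$. Adding the shells by the triangle inequality, we get $\la\|C^{1/2}\mathcal Eh\|^2\ra'\le Kg_0^2$. Also $\|C^{1/2}\Pi^*h\|\le\sqrt\varepsilon\,(\lambda+K)$. With \eqref{gl},
\[
\mathbb E\,I^2\le\lambda+K+(\sqrt\varepsilon\,\lambda+Kg_0)^2\le\lambda+\varepsilon\lambda^2+K .
\]

The Schwarz inequality $\mathbb E[IJ(h)]^2\le\mathbb E\,I^2\;\mathbb E\,J(h)^2$ now shows that $\Xi(k)\geq\hat k^2\lambda_1$, where $\lambda_1=(\lambda-K)^2/(\lambda+\varepsilon\lambda^2+K)$. By \eqref{dual}, $\mathcal D\le C(1-\varepsilon\lambda_1)$. Using \eqref{gl} once more,
\[
\frac{\Pi(k)}{\hat k^2}\geq\frac1{\lambda_1^{-1}-\varepsilon}\geq\frac{(\lambda-K)^2}{\lambda+K}\geq\lambda-K .
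\]
This bound is uniform in $N$ and passes to the limit. Combining it with \eqref{Pup}, we obtain
\begin{equation}
\Pi(k)=\hat k^2\Big[\beta\ln\frac1{\hat k^2+m_*^2}+O(1)\Big].
\label{photon}
\end{equation}

\section{RENORMALIZED QUANTITIES}
\label{s6}

\subsection{Counter-terms}

So far we have assumed \eqref{A}, which restricts the bare charge. We now take arbitrary $m_0,g_0,\kappa>0$, and suppose only that the parameters \eqref{ren} satisfy
\begin{equation}
2m\le m_P\le e^{-L_0/2}\Lambda .
\label{H}
\end{equation}

Observe first that $L\geq L_0$ and $m\le\kappa$ imply \eqref{A}. Suppose instead that $m_*>2\kappa$. As $m_0\le\hat m<2\kappa$, we can lower $g_0$ at fixed $\kappa$ until $m_*=2\kappa$. By \eqref{mono} the mass is still at most $\kappa$. By \eqref{mass} it is $2\kappa[1+O(1/L)]$, which is a contradiction.

Now assume \eqref{H}. Since $g\le g_0$, we have $\kappa\le m_P$. Consider a second theory with the same $M$ and $m_0$, and with $\kappa'=\max(\kappa,m)$. It has $L'\geq L_0$ and $C'\le C$, so that $m'\le m\le\kappa'$ and $P\le P'$. It therefore satisfies \eqref{A}, and $x=m_*'^2/\kappa'^2$ is at most $1+K/L'$ by \eqref{mass}. We apply \eqref{lower} to the original theory and \eqref{Pup} to the second one. With \eqref{tad}, and for large $L_0$, this gives
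\begin{equation}
m_P^2-\kappa^2=M^2\Big(\frac1{g^2}-\frac1{g_0^2}\Big)\le\frac{x\,\kappa'^2}{9(L'-K)}\Big(L'+\ln\frac1x+K\Big)\le\frac{\kappa'^2}8 .
\end{equation}
Thus $m_P^2\le\frac98\kappa'^2$. Since $m_P\geq2m$, the case $\kappa'=m$ is excluded. The two theories coincide, and \eqref{A} holds. We have also found that
\begin{equation}
\frac89\le Z_3\equiv\frac{g^2}{g_0^2}=\frac{\kappa^2}{m_P^2}\le1 .
\label{Z3}
\end{equation}

We may now replace $\kappa$ by $m_P$ and $m_*$ by $m$ inside the logarithms. We restore $\Lambda$, so that $\hat k_\mu=2\Lambda\sin(k_\mu/2\Lambda)$, and use $M^2=4\pi\alpha m_P^2$. Equations \eqref{mass}, \eqref{photon} and \eqref{prop} then give our main result. \emph{Every infinite-volume state of the action \eqref{action} that satisfies \eqref{H} obeys}
\begin{align}
\hat m^2-m_0^2&=\frac{3\alpha}{4\pi}m_P^2\Big[\ln\frac{\Lambda^2}{m_P^2}+O(1)\Big],\label{R1}\\
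\frac1\alpha-\frac1{\alpha_0}&=\frac1{12\pi}\ln\frac{\Lambda^2}{m^2}+O(1),\label{R2}\\
c&\le(\hat p^2+m^2)\,\mathcal S(p)\le K .\label{R3}
\end{align}

The remainder in \eqref{R1} has the size of the finite part of the one-loop self-energy. Equation \eqref{R3} shows that the meson field needs no divergent renormalization. The mass in the logarithm of \eqref{R2} is the physical one, even when $m_0\ll m$.

With the correspondence $2/\epsilon\to\ln\Lambda^2$, the pole $\frac\alpha{4\pi}\frac{12}\epsilon m_P^2$ of \cite{BP} is twice the logarithm in \eqref{R1}. The difference comes from the seagull graph, which carries the whole divergence in the Landau gauge and is written there without its symmetry factor $\frac12$.

\subsection{Effective coupling constant}

Subtracting from \eqref{photon} its value at $k\to0$, we obtain
\begin{equation}
\frac{4\pi}{\hat k^2}\,\mathcal D(k)^{-1}=\frac1\alpha\Big(1+\frac{\hat k^2}{m_P^2}\Big)-\frac1{12\pi}\ln\Big(1+\frac{\hat k^2}{m^2}\Big)+O(1).
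\end{equation}
The divergent logarithm has disappeared. We define the effective coupling by removing the free Podolsky propagator, that is, by $4\pi\alpha_R=\hat k^2(1+\hat k^2/m_P^2)\,\frac13\operatorname{tr}\mathcal D$. Then
\begin{equation}
\frac1{\alpha_R(k)}=\frac1\alpha-\frac1{12\pi}\,\frac{\ln(1+\hat k^2/m^2)+O(1)}{1+\hat k^2/m_P^2}.
\label{run}
\end{equation}
For $\hat k^2\gg m^2$ this is the spacelike form of the expression proposed in \cite{BP} by summing leading logarithms. Here it holds for the complete propagator, with a bounded remainder, from $k=0$ up to the cutoff. In particular, spacelike momenta above $m_P$ cause no difficulty.

\subsection{Range of validity}

The limitation of the theory comes from the mass. Since $m_0^2>0$, Eq.~\eqref{R1} requires $\ln(\Lambda^2/m_P^2)\le4\pi\hat m^2/3\alpha m_P^2+K$. Replacing $\hat m$ by $m$ changes only the constant, because $\hat m^2\le m^2(1+m_P^2/\Lambda^2)$. If the last inequality of \eqref{H} fails, the bound is trivial. Therefore every theory with $m_P\geq2m$ satisfies
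\begin{equation}
\Lambda\le K\Lambda_*,\qquad \Lambda_*=m_P\exp\Big(\frac{2\pi m^2}{3\alpha m_P^2}\Big).
\label{range}
\end{equation}

This bound is sharp up to the factor $K$. To see it, prescribe values $\tilde\alpha$, $\tilde m$, $\tilde m_P$ and a cutoff that satisfy \eqref{H} and $\Lambda<\tilde\Lambda_*$. Choose the bare parameters with the two logarithmic counter-terms:
\[
M^2=4\pi\tilde\alpha\tilde m_P^2,\qquad
m_0^2=\hat{\tilde m}^2-9\beta M^2\ln\frac{\Lambda^2}{\tilde m_P^2},\qquad
\kappa^2=\tilde m_P^2-\beta M^2\ln\frac{\Lambda^2}{\tilde m^2}.
\]
The condition $\Lambda<\tilde\Lambda_*$ says that $9\beta M^2\ln(\Lambda^2/\tilde m_P^2)<\tilde m^2$. It gives $m_0^2>0$ and $\frac89\tilde m_P^2\le\kappa^2\le\tilde m_P^2$. Then $m_*^2=\hat{\tilde m}^2+O(M^2)$, so \eqref{A} holds. By \eqref{mass} and \eqref{photon}, the resulting theory has
\begin{equation}
m^2=\tilde m^2+O(\tilde\alpha\tilde m_P^2),\qquad \alpha^{-1}=\tilde\alpha^{-1}+O(1),\qquad \alpha m_P^2=\tilde\alpha\tilde m_P^2 .
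\end{equation}
The prescribed parameters are thus reproduced, up to finite renormalizations, uniformly in the whole interval of cutoffs.

For comparison, the Landau pole lies at $m\exp(6\pi/\alpha)$. The exponent in \eqref{range} is smaller by the factor $m^2/9m_P^2\le1/36$, and \eqref{Z3} shows that the theory ends while $Z_3$ is still far from zero. For the charged pion, with the bound $m_P\gtrsim37.6$~GeV quoted in \cite{BP}, this exponent is below $10^{-2}$. The cutoff can then exceed $m_P$ only by a numerical factor.

\section{CONCLUDING REMARKS}
\label{s7}

We have studied the renormalization of the propagators of $GSQED_4$ at the level of the functional integral, in infinite volume and with all meson loops. For $m_P\geq2m$ the two one-loop logarithms account for the mass and charge renormalizations up to bounded terms, the meson field needs no divergent rescaling, and the effective coupling is given by \eqref{run}. No smallness of the bare charge was assumed. It follows from the existence of a meson that is light compared with the cutoff and with $m_P$.

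The $m_P$-dependent divergence found in \cite{BP} has a consequence that is invisible order by order. Its counter-term eventually makes $m_0^2$ negative, and the integral over the meson field then diverges. This determines the range \eqref{range}. It also implies that $\alpha\to0$ along any sequence of theories with $m_P\geq2m$ and $\Lambda/m_P\to\infty$.

Our results refer to the lattice regularization \eqref{action}, and we have not evaluated the numerical constants or the finite parts. We have not estimated the vertex functions, and we make no claim about unitarity or about timelike photon momenta. A quartic meson interaction would allow $m_0^2<0$ and might extend the theory beyond $\Lambda_*$. In that case the loops in \eqref{loops} interact directly, and the bound $P_G\le\Pi^0$ would need a substitute. This seems to us the natural next problem.

\appendix

\section{Random Walk Estimates}
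\label{apA}

Here we prove \eqref{w1} and \eqref{w2}. The coordinates of the walk are independent, and $p_t=[e^{-2t}I_0(2t)]^4$, where $I_0$ is the modified Bessel function. For $t\geq1$ this equals $(4\pi t)^{-2}[1+O(1/t)]$.

Let $u$ be a divergence-free bond function with $|u|\le(1+|y|)^j$, where $j\le2$. Along the free walk $u(\omega)$ is a martingale, because its drift is the divergence of $u$. Its quadratic variation is at most $n(2+\max|\omega|)^{2j}$, where the number of jumps $n$ is a Poisson variable of mean $8t$. Burkholder's inequality \cite{Bur} bounds the fourth moment of a martingale by a constant times the second moment of its quadratic variation. With the Schwarz and Doob inequalities it gives $E|u(\omega)|^4\le Kt^{2+2j}$ for $t\geq\frac12$. Each half of a closed walk, the second one reversed, has density at most $p_{t/2}/p_t\le K$ with respect to the free walk. Hence
\begin{equation}
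E_t|u(\gamma)|^4\le Kt^{2+2j},\qquad t\geq1 .
\label{bdg}
\end{equation}
A constant field has no circulation, so $f(\gamma)=(f-\epsilon)(\gamma)$. The choices $u=f$ and $u=(f-\epsilon)/|k|$ give \eqref{w1} for $t\geq1$. For $t\le1$ we use $|f(\gamma)|\le K|k|n^2$ and $E_tn^8\le Kt^2$, which holds because a closed walk cannot have exactly one jump.

For \eqref{w2} write $f=\epsilon+i(\hat k\cdot y)\epsilon+f_2$. Each term is divergence-free, and $|f_2|\le Kk^2(1+|y|)^2$. Thus $E_t|f_2(\gamma)|^2\le Kk^4t^3$ by \eqref{bdg}. The circulation of the linear term is $i\hat k_\nu\epsilon_\mu\Sigma_{\nu\mu}$, where $\Sigma_{\nu\mu}=\oint y_\nu dy_\mu$ is antisymmetric. By hypercubic symmetry and $\epsilon\cdot\hat k=0$, its mean square is $\hat k^2E_t\Sigma_{12}^2$.

The mean number of jumps of one coordinate is $\bar n=2tI_1(2t)/I_0(2t)=2t+O(1)$. Given that there are $n$ of them, their times are independent and uniform, and two distinct signs have correlation $-1/(n-1)$. With time rescaled to $[0,1]$, it follows that for any fixed function $\phi$
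\[
E_t\Big(\int\phi\,dy_2\Big)^2=\frac{\bar n}2\int_0^1\!\!\int_0^1[\phi(s)-\phi(s')]^2\,ds\,ds' .
\]
Taking for $\phi$ an indicator function shows that each coordinate has mean square increment $\bar n|s-s'|(1-|s-s'|)$. Taking next $\phi=y_1$ gives $E_t\Sigma_{12}^2=\bar n^2/12=t^2/3+O(t)$. Multiplication by $p_t$ produces the coefficient $\beta=1/48\pi^2$, and \eqref{w2} follows.

\section{Block Estimates}
\label{apB}

Here we prove \eqref{zeta}. All the quadratic forms below involve finitely many bonds. We apply \eqref{quad} on the torus and let $N\to\infty$. The traces are then bounded by their infinite-lattice estimates, and the inequality survives by Fatou's lemma.

\subsection{Free covariance}

Decompose $C(k)T_{\mu\nu}(k)$ smoothly into dyadic shells $|k|\sim s$. After integration by parts, one shell contributes at most $KM^2\min(1,s^2\ell^2)\,s^n(1+s|x|)^{-5}$ to $\nabla^nC(x)$, for $n=0,2$. Summing over the shells,
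\[
|C(x)|\le KM^2\mathcal L(x),\qquad |\nabla\nabla C(x)|\le\frac{KM^2\ell^2}{|x|^4},\qquad \mathcal L(x)\equiv\ln\Big(2+\frac\ell{1+|x|}\Big).
\]
The average of $\mathcal L(x-y)^2$ over $x$ in a cube of generation $j$ is at most $K(1+j)^2$. Let $\Gamma$ be the covariance of $a$ in the free theory. For $x\in B_z$ and $y\in B_{z'}$ we obtain
\begin{equation}
|\Gamma_{\mu\nu}(x,y)|\le\frac{KM^2\mathcal L(x-y)}{(1+|z-z'|)^4},\qquad
\Gamma_{\mu\mu}(x,x)=\frac{\sigma^2}4+O(M^2)\quad\text{(no sum)}.
\label{Gam}
\end{equation}
The decay in $z-z'$ holds because the subtraction of the block averages makes $\Gamma$ a double difference of $C$.

\subsection{The averages $v_b$}

Choose one cube $b_z\subset B_z$, of generation $j_z$, for each $z\in X$, and put
\[
(A,QA)=\sum_{z\in X}\frac{v_{b_z}}{M^2(1+j_z)^2}.
\]
We estimate the four quantities that enter \eqref{quad}.

(i) \emph{The mean.} In a cube of generation $j$, a fraction at most $2^{j-n_0}$ of the bonds leaves the block. By \eqref{Gam}, the free mean of $v_b$ differs from $\sigma^2$ by at most $KM^2(1+n_02^{j-n_0})\le KM^2(1+j)$.

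(ii) \emph{The square.} Squaring \eqref{Gam}, averaging over $b_z\times b_{z'}$ and summing over $z,z'$ gives $\Tr(QC)^2\le K|X|$.

(iii) \emph{The operator norm.} In this item the norms are unnormalized sums. Let $u\in\mathcal H$. In four dimensions the Poincar\'e and H\"older inequalities bound the mean square oscillation of $u$ on any cube inside $B_z$ by $K\|\nabla u\|_{4,B_z}^2$. Comparing the averages on the $j_z+1$ nested cubes from $b_z$ to $B_z$, and then using the Sobolev inequality, we get
\[
\frac{v_{b_z}[u]}{(1+j_z)^2}\le K\|\nabla u\|_{4,B_z}^2\le K\big(\|\nabla\nabla u\|_{2,B_z}^2+\ell^{-2}\|\nabla u\|^2_{2,B_z}\big).
\]
The sum over $z$ is at most $KM^2(u,C^{-1}u)$. Hence $\|C^{1/2}QC^{1/2}\|\le K$.

(iv) \emph{The loop correction.} By \eqref{w4}, the diagonal elements of the positive operator $C\Pi^0C$ are at most
\[
KM^4\int d^4k\,\frac{\ln(2+k^{-2})}{k^2(k^2+\kappa^2)^2}\le\frac{KM^4L}{\kappa^2}\le KM^2\frac{\sigma^2}{\kappa^2}\le KM^2 .
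\]
Subtracting a block average increases a variance bound by at most a factor $4$. Hence $\Tr QC\Pi^0C\le K|X|$.

We may therefore apply \eqref{quad} to $cQ$. For every $X$ and every choice of cubes,
\begin{equation}
\Big\la\exp\Big(\pm c\sum_{z\in X}Y_{b_z}\Big)\Big\ra\le K^{|X|},\qquad Y_b\equiv\frac{v_b-\sigma^2}{M^2(1+j_b)^2}.
\label{Yb}
\end{equation}
Let $\zeta_z^\pm=\max_{b\subset B_z}(\pm Y_b)_+/(1+j_b)$. If $c\zeta_z^\pm>3$, the maximizing cube has $\pm cY_b\geq c\zeta_z^\pm+3j_b$. In all cases, then,
\[
e^{c\zeta_z^\pm}\le e^3+\sum_{b\subset B_z}e^{-3j_b}e^{\pm cY_b}.
\]
We multiply over $z\in X$, expand the product and use \eqref{Yb} in each term. Since $\sum_j16^je^{-3j}$ converges, $\la\exp(c\sum_X\zeta_z^\pm)\ra\le K^{|X|}$.

\subsection{The boundary term $R$}

The field $A-\bar A$ is divergence-free. Summation by parts therefore reduces $(a,\nabla\psi)$ to a sum over the boundary sites of the block. Let $n(x)$ be the flux of $A-\bar A$ through the bonds that leave the block at $x$. Then
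\[
R=\ell^{-4}\sum_{x,y\in\partial B}n(x)\,G_B(x,y)\,n(y),
\]
where $G_B$ is the Neumann Green's function on functions of zero mean. By the method of images it is a sum of $16$ Green's functions of the torus of side $2\ell$, so $|G_B(x,y)|\le K(1+|x-y|)^{-2}$. The free covariance of $n$ is bounded by $KM^2\mathcal L(x-y)$. Thus the free mean of $R$ is at most
\[
KM^2\ell^{-4}\sum_{x,y\in\partial B}\frac{\mathcal L(x-y)}{(1+|x-y|)^2}\le KM^2 .
\]
Since $R\le\bar v$, the estimates (ii)--(iv) with $j_z=0$ apply also to the form $\sum_XR_z/M^2$. Equation \eqref{quad} gives $\la\exp(c\sum_XR_z/M^2)\ra\le K^{|X|}$.

Finally, $\zeta_z\le1+\zeta_z^++\zeta_z^-+R_z/M^2$. H\"older's inequality gives \eqref{zeta} with $K$ in place of $2$, and Jensen's inequality reduces $K$ to $2$ after decreasing $c$.

\end{document}
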